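\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{\textbf{Differential characters of infinite order on the moduli of flat connections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\cF$ be the space of flat connections of a principal bundle over $M$. Castrill\'on L\'opez and Ferreiro P\'erez attached to an integral invariant polynomial of degree $r$ a map $\chi^k\colon H_{2r-k-1}(M)\times H_k(\cF/\cG)\to\R/\Z$, for $k\le r-2$ and a group $\cG$ of gauge transformations acting freely. We extend it to arbitrary $\cG$ and show that the range of $k$ is optimal for every nonzero polynomial. Our main result is that the coefficients cannot be reduced to $\Q/\Z$, or to any subgroup of finite rank, even for the Chern classes of trivial $SU(n)$-bundles. Thus the rationality question of Cheeger and Simons has a negative answer for families of flat connections. The proof realizes iterated integrals on $\C\setminus\{0,1\}$ through values of $\chi^{r-2}$, and shows that these integrals do not all lie in one number field.
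\end{abstract}

\section{Introduction}

The Chern-Weil forms of a flat connection on a principal $G$-bundle $P\to M$ vanish, but an integral invariant polynomial $p$ of degree $r$ still assigns to the connection a secondary class in $H^{2r-1}(M,\R/\Z)$ \cite{CS}. Castrill\'on L\'opez and Ferreiro P\'erez \cite{CF} extended this construction from points to cycles of the space $\cF$ of flat connections. If a group $\cG$ of gauge transformations acts freely on the space of connections, their main theorem gives a canonical homology map
\[
\chi^k\colon H_{2r-k-1}(M)\times H_k(\cF/\cG)\to\R/\Z,\qquad k\le r-2 .
\]
In this paper we remove the hypothesis on $\cG$, at the unavoidable price of using equivariant homology, and we show that the range of $k$ is optimal for every $p\neq0$ (Theorem \ref{general}). This part is elementary. Our main result, Theorem \ref{main}, concerns the values of the map. Given $m$, for every sufficiently large $r$ there are a closed oriented $(r+1)$-manifold $M$ and an integer $n$ such that
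\[
\operatorname{rank}\,\operatorname{im}\,\chi^{r-2}([M],\,\cdot\,)\ \ge\ m
\]
for the $r$-th Chern class of $P=M\times SU(n)$ and for every $\cG$. In particular, the homology map takes irrational values for a compact structure group.

Cheeger and Simons asked whether the secondary Chern classes of a flat connection are torsion when $r\ge2$ (see \cite[Question 1.1]{IS}). This is the rationality of $\chi^0$. Reznikov \cite{Re} proved it for projective manifolds, and Iyer and Simpson \cite{IS} have extended his theorem to canonical extensions. In general the question is open, even for $SU(2)$-connections on $3$-manifolds \cite{MNT}. For $k>0$, invariants related to $\chi^k$ are constructed in \cite{DK,Iy,BC,Bu}, and several of them are compared in \cite{Ma}. To our knowledge, no value of infinite order was known for a compact group and any $k\le r-2$. Our theorem answers the question for families. It does not settle the original case $k=0$, and it does not identify an individual irrational value.

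The proof has three steps. In Section \ref{unitary} we replace a family with structure group $SU(q,q)$ by a bordant family with structure group $SU(n)$. The use of small simplices for this purpose follows the comparison of $O(n)$ with $O(1,n)$ by Sah \cite{Sa} and by B\"okstedt, Brun and Dupont \cite{BBD}.

In Section \ref{Ktheory} we consider products of iterated integrals along loops in $\C\setminus\{0,1\}$ based at $\zeta=e^{\pi i/3}$, and we realize their real parts, up to integer factors, as values of $\chi^{r-2}$. We start from Beilinson's description of an iterated integral as a relative period (see \cite{DG}). The integrand comes from a symbol in algebraic $K$-theory. On each face of the domain this symbol is torsion, by the Steinberg relation and because $\zeta$ and $1-\zeta$ are roots of unity. This allows us to lower the dimension of the parameter space from $r$ to $r-2$.

In Section \ref{dioph} we prove that these numbers span an infinite-dimensional $\Q$-vector space. The model is Chudnovsky's theorem on the periods of an elliptic curve \cite{Ch}. The thrice punctured sphere with local monodromies $\sigma^3=1$ is a Euclidean orbifold, and we use instead the unipotent relations $(\sigma-1)^3=0$. Such deformations of crystallographic group algebras were studied by Etingof, Oblomkov and Rains \cite{EOR}. Our main observation is that the Schwarz lemma of the plane, with its quadratic gain, survives the deformation (Proposition \ref{schwarz}). Siegel's lemma is applied to polylogarithms of large weight, with a similar control of denominators, by Fischler \cite{Fi}.

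Throughout, manifolds are smooth and finite-dimensional, chains are smooth, and $G$ has finitely many components. We write $\B\Gamma$ for a classifying space and $\Omega^{SO}_*$ for oriented bordism.

\section{Preliminaries}

\subsection{Chern-Simons differential characters}

Let $p$ be a real invariant polynomial of degree $r$ on the Lie algebra $\mathfrak g$ of $G$, and let $\Upsilon\in H^{2r}(\B G,\Z)$ be a compatible class. By \cite{CS}, every connection $A$ on a principal $G$-bundle over a manifold $N$ determines a homomorphism $\chi_A\colon Z_{2r-1}(N)\to\R/\Z$. It is natural under pull-back and under extension of the structure group, and
\begin{equation}\label{cs}
\chi_A(\partial u)=\int_u p(F_A),\qquad \chi_{A'}(c)-\chi_A(c)=\int_c Tp(A',A).
\end{equation}
Here $Tp(A',A)=r\int_0^1p(A'-A,F_t,\dots,F_t)\,dt$, and $F_t$ is the curvature of $A+t(A'-A)$. For a subgroup of $SL_n(\C)$, the character of the Chern class $c_r$ is defined by taking $\Upsilon=c_r$ and $p$ the real part of the Chern polynomial.

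\subsection{Families of flat connections}

A \emph{family} on an open set $U\subset M\times B$ is a principal $G$-bundle $Q\to U$ with flat connections on the slices $U\cap(M\times\{b\})$, depending smoothly on $b$. An \emph{extension} is a connection on $Q$ with these restrictions. Extensions exist by a partition of unity. We bigrade forms on $M\times B$, the second index being the degree along $B$. The following argument is well known (see \cite{CF,DK,BR}).

\begin{lemma}\label{bott}
Let $A,A'$ be extensions of a family and $p$ an invariant polynomial of degree $r$. Then $p(F_A)^{i,j}=0$ and $Tp(A',A)^{i,j}=0$ for $j<r$.

Consequently, if $U=M\times B$, $c\in Z_{2r-k-1}(M)$, $s\in Z_k(B)$ and $k\le r-1$, the number $\chi_Q(c,s)=\chi_A(c\times s)$ is independent of $A$. For $k\le r-2$ it depends only on the homology classes of $c$ and $s$.
\end{lemma}

\begin{proof}
The form $A'-A$ has type $(0,1)$. Every $A+t(A'-A)$ is an extension, so $F_t^{2,0}=0$. Hence each of the $r$ arguments of $p$ has positive degree along $B$. The rest follows from (\ref{cs}).
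\end{proof}

We regard $C^\infty(B,G)$ as a discrete group. A flat $C^\infty(B,G)$-bundle on $M$ defines a family on $M\times B$, with the same transition functions. Suppose that $M$ and $B$ are closed and oriented, of dimensions $2r-k-1$ and $k\le r-2$. Lemma \ref{bott} shows that $\chi_Q([M],[B])$ depends only on the class of $M$ in $\Omega^{SO}_*(\B C^\infty(B,G))$. We call it the \emph{invariant} of the family.

\subsection{Iterated integrals}

Put $X=\C\setminus\{0,1\}$, $\zeta=e^{\pi i/3}$ and
\[
\omega_0=\frac1{2\pi i}\frac{dz}{z},\qquad \omega_1=\frac1{2\pi i}\frac{dz}{z-1}.
\]
For a smooth loop $\gamma\colon[0,1]\to X$ based at $\zeta$, the iterated integrals of length $j$ are
\[
\int_\gamma\omega_{a_1}\cdots\omega_{a_j}=\int_{0\le t_1\le\dots\le t_j\le1}\gamma^*\omega_{a_1}(t_1)\wedge\dots\wedge\gamma^*\omega_{a_j}(t_j),\qquad a_i\in\{0,1\}.
\]
A \emph{monomial of length $r$} is a product of such integrals, possibly along different loops, whose lengths add up to $r$. Let $V_r\subset\C$ be the $\Q$-span of these monomials. A loop around $0$ has $\int_\gamma\omega_0=1$, so $V_r\subset V_{r+1}$. The union $V=\bigcup_rV_r$ is a $\Q$-algebra.

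\section{The homology map for arbitrary groups of gauge transformations}

Let $\cG\subset\mathrm{Gau}P$ be any subgroup. A \emph{$\cG$-family} over a manifold $B$ is given by an open cover $(B_i)$, smooth maps $A_i\colon B_i\to\cF$, and a smooth cocycle $g_{ij}\colon B_i\cap B_j\to\cG$ with $A_i=g_{ij}A_j$. Gluing the bundles $P\times B_i$ gives a family on $M\times B$. A morphism of $\cG$-families is a smooth map of the bases together with a $\cG$-valued isomorphism of the first family with the pull-back of the second. We define the equivariant homology, that is, the homology of the quotient stack, as the colimit
\[
H_k^{\cG}(\cF)=\varinjlim H_k(B)
\]
over this category. In the situation of \cite{CF}, the space of connections $\mathcal A$ is a principal $\cG$-bundle over $\mathcal A/\cG$, and a $\cG$-family is the same as a smooth map $B\to\cF/\cG$.

\begin{theorem}\label{general}
\begin{enumerate}
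\item[(a)] For every subgroup $\cG\subset\mathrm{Gau}P$ and every $k\le r-2$, the numbers $\chi_Q(c,s)$ define a bilinear map
\[
\chi^k\colon H_{2r-k-1}(M)\times H_k^{\cG}(\cF)\to\R/\Z .
\]
In the situation of \cite{CF} it agrees with the map constructed there.
\item[(b)] For every $G$ and every $p\ne0$, there is a family for which $\chi_Q(c,\cdot)$ does not vanish on boundaries of dimension $r-1$.
\item[(c)] For every $r\ge4$, there are examples in which $\chi^2$ does not factor through the homology of the orbit space $\cF/\cG$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first assertion follows from Lemma \ref{bott} and naturality. The map of \cite{CF} evaluates on product cycles the character of a connection on $(P\times\mathcal A)/\cG$ whose restriction to $M\times\{[A]\}$ is $A$. Its pull-back by a map $B\to\cF/\cG$ is an extension of the corresponding family, so the two definitions agree.

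(b) Choose $\xi\in\mathfrak g$ with $p(\xi)\neq0$. On the trivial bundle over $M=\R^r/\Z^r$ take the flat connections $\xi\sum x_i\,d\theta_i$, with $x\in\R^r$. For a cube $t\subset\R^r$, formula (\ref{cs}) gives $\chi_Q([M],\partial t)=\pm r!\,p(\xi)\operatorname{vol}(t)$.

(c) Take $G=U(1)$, $\Upsilon=c_1^r$, $\cG=\mathrm{Gau}P$, and the standard flat line bundle on the lens space $M=S^{2r-3}/\Z_N$, with $N>r$. Let $\hat a\in H^1(M,\R/\Z)$ be its character and $a$ its Chern class. Its exterior tensor product with $\mathcal O(1)$ is a $\cG$-family over $\C P^1$ whose map to the orbit space is constant. If $\hat h$ is the character of a connection on $\mathcal O(1)$, the product formula of \cite{CS} gives the invariant
\[
(\hat a+\hat h)^r(M\times\C P^1)=\pm r\,\langle\hat a\cup a^{r-2},[M]\rangle=\pm r/N,
\]
which is not zero.
\end{proof}

\section{Reduction to the special unitary group\label{unitary}}

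Let $S$ be a closed oriented manifold, $\cC=C^\infty(S,\C)$ and $q\geq1$. Let $\mathcal H=\cC^q\oplus\cC^{(\infty)}$ be the module of finitely supported sequences, with the standard Hermitian form that is negative on the first $q$ coordinates and positive on the others. Let $\mathbf G$ be the identity component of the topological group $\mathrm{Map}(S,GL_\infty(\C))$. We use the discrete groups
\[
\Gamma=\mathbf G\cap\bigcup_nC^\infty(S,SU(q,n)),\qquad H=\mathbf G\cap\bigcup_nC^\infty(S,SU(n))\subset\Gamma .
\]
For linear maps $v,w\colon\cC^q\to\mathcal H$, let $\langle v,w\rangle\in M_q(\cC)$ be the matrix of inner products. We call $v$ a \emph{frame} if $\langle v,v\rangle=-1$. The stabilizer in $\Gamma$ of the standard frame is $H$.

Let $\mathcal Y_j$ be the set of Hermitian block matrices $g=(g_{ab})_{0\le a,b\le j}$, with $g_{ab}\in M_q(\cC)$ and $g_{aa}=-1$, that at every point of $S$ are positive definite on
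\[
\{x_0+\dots+x_j=0\}\subset(\C^q)^{j+1}.
\]
Let $\mathcal X_j$ be the set of $(j+1)$-tuples of frames whose Gram matrix lies in $\mathcal Y_j$. Deleting indices makes $\mathcal X$ and $\mathcal Y$ semi-simplicial sets. We put $\mathcal Z=\mathbf E\Gamma\times_\Gamma\|\mathcal X\|$. The standard frame gives a map $\B H\to\mathcal Z$ over $\B\Gamma$.

\begin{lemma}\label{equiv}
The map $\B H\to\mathcal Z$ is a homology equivalence.
\end{lemma}

\begin{proof}
A matrix $g\in\mathcal Y_j$ has $q$ negative and $jq$ positive directions at every point. The orthogonal complement of the first block in $(\cC^{(j+1)q},g)$ is thus free and positive definite, and it has an orthonormal basis by the Gram-Schmidt process. Hence $g$ is the Gram matrix of an element of $\mathcal X_j$.

The span of an element of $\mathcal X_j$ is free and nondegenerate. Its orthogonal complement in $\cC^{q+n}$ is positive definite and stably free, so it has an orthonormal basis for large $n$. Two tuples with the same Gram matrix therefore differ by an isometry. The homotopy class and the determinant of this isometry can be corrected on unused coordinates, so $\mathcal X/\Gamma=\mathcal Y$.

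The same bases identify every stabilizer with $H$, and the inclusion of the stabilizer of a tuple in that of a face with $h\mapsto1_q\oplus h$. On matrices of any fixed size this map is conjugate in $H$ to the standard inclusion, so it induces the identity on homology. Thus the homology groups of the stabilizers form local systems on $\|\mathcal Y\|$. By the spectral sequence of $\mathcal Z\to\|\mathcal Y\|$, it is enough to show that $\|\mathcal Y\|$ is contractible.

Enlarge $g\in\mathcal Y_j$ by a new first index $*$, with $g_{**}=-1$ and $g_{*a}=g_{a*}=-\lambda$ for a real constant $\lambda$. On the subspace $x_*=-\sum x_a$ the new form is
\[
g(x)+(2\lambda-1)\,|x_0+\dots+x_j|^2 .
\]
As $S$ is compact, this is positive definite for all large $\lambda$. A single $\lambda$ serves for all simplices of a finite subcomplex of $\mathcal Y$, and it extends the inclusion of that subcomplex to its cone.
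\end{proof}

\begin{proposition}\label{definite}
Let $k=\dim S\le r-2$, and let $M$ be a closed oriented $(2r-k-1)$-manifold with a flat $C^\infty(S,SU(q,q))$-bundle. Suppose that the associated vector bundle on $M\times S$ is trivial and has $q$ smooth sections with Gram matrix $-1$. Then there are a closed connected oriented manifold $M'$ of the same dimension and a smooth map from $S$ to the flat connections on $M'\times SU(n)$, for some $n$, with the same invariant for $c_r$.
\end{proposition}

\begin{proof}
Since the vector bundle is trivial, the holonomy lies in $\Gamma$ and the associated principal $\mathbf G$-bundle on $M$ is trivial. We first lift the classifying map $M\to\B\Gamma$ to $\mathcal Z$.

Triangulate $M$ and order the vertices. To each vertex $a$ assign its own block of $q$ coordinates beyond the first $2q$, with inclusion $e_a\colon\cC^q\to\mathcal H$. The holonomy fixes $e_a$. In a flat trivialization over a simplex, the given sections define a frame $u_a$ at each of its vertices. Put $v_a=\sqrt2\,u_a+e_a$. These are frames, and
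\[
\langle v_a,v_b\rangle=2\langle u_a,u_b\rangle+\delta_{ab}.
\]
For a fine triangulation this matrix is uniformly close to $(-2+\delta_{ab})$, whose form on $\sum x_a=0$ is $\sum|x_a|^2$. So every $j$-simplex gives an element of $\mathcal X_j$, compatibly with faces and with changes of flat trivialization. This defines the lift.

Let $\widehat{\B H}$ and $\widehat{\mathcal Z}$ be the total spaces of the principal $\mathbf G$-bundles induced from $\B\Gamma$. The map $M\to\mathcal Z$ lifts further to $\widehat{\mathcal Z}$. As $\mathbf G$ is connected, Lemma \ref{equiv} and the Serre spectral sequence show that $\widehat{\B H}\to\widehat{\mathcal Z}$ is a homology equivalence, and hence an isomorphism on oriented bordism. Therefore $M$ is bordant over $\B\Gamma$ to some $M'\to\widehat{\B H}$, and the invariants agree. Taking connected sums, we may suppose that $M'$ is connected. The bundle on $M'\times S$ is stably trivial, so it is a trivial $SU(n)$-bundle for large $n$.
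\end{proof}

\section{Construction using algebraic $K$-theory\label{Ktheory}}

\subsection{A symbol on the cube}

Fix a monomial $I$ of length $r\ge3$, and put $\Pi=[0,1]^r$. Let $\cR$ be the ring of smooth functions $f\colon\R^r\to\C$ such that, for some $\varepsilon>0$ and every $i$, we have $\partial f/\partial x_i=0$ wherever $x_i\notin(\varepsilon,1-\varepsilon)$. For a union $Z$ of faces of $\Pi$, let $\cR_Z$ be the ring of restrictions to $Z$. An element of $\cR$ that vanishes on $Z$ vanishes near $Z$, so the elements of $\cR_Z$ can also be regarded as germs along $Z$.

Choose a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. In a factor of $I$ of length $j$, substitute
\[
t_i=\psi(x_i)\psi(x_{i+1})\cdots\psi(x_j),
\]
using separate variables for the different factors. We obtain
\begin{equation}\label{cube}
I=\frac1{(2\pi i)^r}\int_\Pi d\log f_1\wedge\dots\wedge d\log f_r ,
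\end{equation}
where $f_i$ is $\gamma(t_i)$ or $1-\gamma(t_i)$ for the corresponding loop $\gamma$. Both $f_i$ and $1-f_i$ are units of $\cR$. Using the product in $K$-theory \cite{Lo}, we define
\[
\alpha=6\{f_1,\dots,f_r\}\in K_r(\cR)=\pi_r(\B SL(\cR)^+).
\]

For $a=0,1$ let $D_a$ be the union of the $r$ facets $\{x_i=a\}$. These two sets are $(r-1)$-discs that cover $\partial\Pi$ and meet in their common boundary $\Sigma\cong S^{r-2}$.

We use the excision theorem of Suslin and Wodzicki \cite{SW} in the following form. If a $\Q$-algebra $J$ has local units, then it is $H$-unital, and the relative groups $K_*(R,J)$ do not depend on the ring $R$ containing $J$ as an ideal.

\begin{lemma}\label{vanish}
The image of $\alpha$ in $K_r(\cR_{D_a})$ is zero for $a=0,1$.
\end{lemma}

\begin{proof}
On each facet, either some $t_i$ equals $0$ or $1$, or two consecutive variables of one factor satisfy $t_i=t_{i+1}$. In the first case $f_i$ is $\zeta$ or $1-\zeta=\zeta^{-1}$, so $f_i^6=1$. In the second case $f_{i+1}$ is $f_i$ or $1-f_i$, and $2\{f,f\}=0=\{f,1-f\}$. So $\alpha$ vanishes on each facet.

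Let $Z$ be the union of the facets $\{x_i=a\}$ with $i<j$, and let $Z'$ be the facet $\{x_j=a\}$. The projection $\tau$ that sets $x_j=a$ preserves $Z$, and $\tau^*$ splits the two restriction maps
\[
\cR_{Z\cup Z'}\to\cR_{Z'},\qquad \cR_Z\to\cR_{Z\cap Z'} .
\]
Restriction to $Z$ identifies their kernels: if $f$ vanishes on $Z\cap Z'$, then $f-\tau^*f$ vanishes on $Z'$ and equals $f$ on $Z$. The common kernel $J$ has local units, given by cut-off functions of $x_j$. By excision and the splittings,
\[
\ker\bigl(K_r(\cR_{Z\cup Z'})\to K_r(\cR_{Z'})\bigr)=K_r(\cR_{Z\cup Z'},J)\cong K_r(\cR_Z,J)\subset K_r(\cR_Z).
\]
Thus a class that vanishes on $Z$ and on $Z'$ vanishes on their union. The lemma follows by induction on $j$.
\end{proof}

The plus construction does not change bordism groups. So $\alpha$ defines a class in $\Omega^{SO}_r(\B SL(\cR))$, represented by a closed oriented $r$-manifold $N$ with a flat $SL_n(\cR)$-bundle. Let $F$ be the curvature of an extension of the resulting family on $N\times\R^r$.

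\begin{lemma}\label{integral}
Let $p$ be an invariant polynomial of degree $r$ which is the sum of $\kappa\,(\mathrm{ch}_r+\overline{\mathrm{ch}_r})$, with $\kappa\in\Q$, and a linear combination of products of lower components of the Chern character and their conjugates. Then
\[
\int_{N\times\Pi}p(F)=\pm12\,\kappa\re I .
\]
\end{lemma}

\begin{proof}
Fix $x\in\Pi$, and let $u$ be any polynomial of total degree $j$ in the $\mathrm{ch}_i$ and their conjugates. For a flat $GL_n(\cR)$-bundle on a manifold $Y$, the component $u(F)^{j,j}$ along $Y\times\{x\}$ is a $j$-form on $Y$ with values in $\bigwedge^j=\bigwedge^jT_x^*\R^r\otimes\C$. By Lemma \ref{bott} it is closed, and its class is independent of the extension. We obtain a characteristic class
\[
[u]_x\in H^j\bigl(\B GL(\cR),{\textstyle\bigwedge^j}\bigr)=H^j\bigl(\B GL(\cR)^+,{\textstyle\bigwedge^j}\bigr),
\]
which is multiplicative in $u$ up to sign. The homology class of $N$ in $\B GL(\cR)^+$ is the Hurewicz image of $\alpha$. Cup products vanish on spheres, so only $\mathrm{ch}_r$ and its conjugate contribute.

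Let $L_i$ be the flat $\cR^\times$-bundle on the torus $T^r$ with holonomy $f_i$ along the $i$-th circle and trivial holonomy along the others. By the definition of the product, the pull-back of $\{f_1,\dots,f_r\}$ under the collapse $T^r\to S^r$ is the virtual bundle $\pm\prod_i(L_i-1)$. The class $[\mathrm{ch}_r]_x$ is additive, and every term of this product except $L_1\cdots L_r$ comes from a smaller torus. The class $[\mathrm{ch}_1]_x$ of $L_1\cdots L_r$ is $\pm\frac1{2\pi i}\sum d\theta_i\wedge d\log f_i$. Hence the value of $[\mathrm{ch}_r]_x$ on $\alpha$ is
\[
\pm6\,(2\pi i)^{-r}\,(d\log f_1\wedge\dots\wedge d\log f_r)_x ,
\]
with a sign that depends only on $r$. Integrate over $x\in\Pi$ and use (\ref{cube}).
\end{proof}

\subsection{Realization of the iterated integrals}

\begin{theorem}\label{realize}
For every monomial $I$ of length $r\ge3$ there are a closed connected oriented $(r+1)$-manifold $M$, integers $n$ and $e\ne0$, and a smooth map from $S^{r-2}$ to the flat connections on $M\times SU(n)$, whose invariant for $c_r$ is $e\re I$ modulo $\Z$.
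\end{theorem}

\begin{proof}
By Lemma \ref{vanish}, for $a=0,1$ the manifold $N$ bounds a compact oriented manifold $W_a$ over which the induced flat $SL(\cR_{D_a})$-bundle extends. Only finitely many transition matrices and identities between them are involved. So, for large $n$, we get a family on $W_a\times U_a$ for some neighbourhood $U_a$ of $D_a$, with an isomorphism to the given family on $N\times U_a$.

Put $M_0=W_0\cup_N(-W_1)$. Using a bicollar of $N$, we glue the three families to a family $E$ of $SL_n(\C)$-bundles on a neighbourhood of
\[
Y=(N\times\Pi)\cup(W_0\times D_0)\cup(W_1\times D_1)\subset M_0\times\R^r .
\]
Note that $Y$ contains $M_0\times\Sigma$. As $\Pi$, $D_0$ and $D_1$ are contractible, the projection $Y\to M_0$ is a homotopy equivalence. For $b\in\Sigma$, the slice $M_0\times\{b\}$ is a section of it. So $E|_Y$ is topologically the pull-back of a flat vector bundle on $M_0$, and its reduced class in topological $K$-theory is torsion. Choose $j\ge1$ and $l$ such that $E'=E^{\oplus j}\oplus\C^l$ is trivial on $Y$. Let $q$ be its rank, and put
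\[
E''=E'\oplus\overline{E'}^{\,*}.
\]
The natural pairing reduces the transition functions of $E''$ to $SU(q,q)$. On $Y$ this bundle is trivial. If $(s_i)$ is a basis of sections of $E'$ and $(s^i)$ is the dual basis, the sections $(s_i-\bar s^i)/\sqrt2$ have Gram matrix $-1$.

Orient the faces so that $\partial\Pi=D_0+D_1$ and $\partial D_0=\Sigma=-\partial D_1$. Then
\[
M_0\times\Sigma=\partial\bigl(N\times\Pi-(-1)^r(W_0\times D_0+W_1\times D_1)\bigr).
\]
Give $E''$ the connection induced by an extension of $E$. Since $\dim D_a=r-1$, Lemma \ref{bott} shows that its $r$-th Chern form integrates to zero on $W_a\times D_a$. The Chern character forms of $\overline{E}^{\,*}$ are the conjugates of those of $E$. So Lemma \ref{integral} applies to $c_r(E'')$ with $\kappa=(-1)^{r-1}(r-1)!\,j$, and (\ref{cs}) gives
\[
\chi_{E''}([M_0],[\Sigma])=\int_{N\times\Pi}c_r(E'')=\pm12\,j\,(r-1)!\,\re I .
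\]
Finally, pull back $E''$ by a smooth map $S^{r-2}\to U_0\cap U_1$ homotopic to a homeomorphism onto $\Sigma$, and apply Proposition \ref{definite}.
\end{proof}

\section{Linear independence of iterated integrals\label{dioph}}

In this section we prove that $V$ is infinite-dimensional. The argument is independent of the preceding three sections.

\subsection{A flat metric and a maximum principle}

Give $X$ a metric proportional to $|z(z-1)|^{-2/3}|dz|$. By the Schwarz-Christoffel formula, $X$ is then the double of an equilateral triangle with the vertices removed. Let $z\colon\widetilde X\to X$ be the universal covering. The completion of $\widetilde X$ is a complex of equilateral triangles in which the link of each vertex is a line, so signed angles at a vertex are real numbers. The stabilizer of a vertex in the deck group has a generator $\sigma$ that shifts the link by $2\pi/3$. We call these generators \emph{rotations}.

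The developing map $x$ sends this complex onto a triangular tiling of the plane, and is a local isometry on $\widetilde X$. It sends each fibre of $z$ into finitely many translates of the lattice of vertices. Choose $o\in\widetilde X$ such that no line through $x(o)$ contains two vertices, and take $x(o)$ as the origin.

Let $\ell(y)$ be the distance from $o$ to $y$ in the completion. It is attained by a path, because a connected Euclidean complex with finitely many shapes of cells is a geodesic space \cite[Chapter I.7]{BH}. Such a path consists of finitely many straight segments joined at vertices. It follows that, on each fibre of $z$, the function $\ell$ takes only finitely many values below any bound.

The \emph{star} $\cS\subset\widetilde X$ is the set of points joined to $o$ either by a segment without vertices, or by two segments that meet at a vertex with angle $\pm\pi$. It is a copy of the plane slit along the half-lines $[1,\infty)c$, where $c$ runs over the vertices, with both banks of each slit attached and the tips removed. Thus $x$ restricts to a proper map, at most two-to-one, from $\cS$ to the complement of the vertices, and $\ell=|x|$ on $\cS$.

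We consider functions $v\colon\widetilde X\to[-\infty,+\infty]$ such that
\begin{equation}\label{three}
v\le\max(v\circ\sigma^n,\ v\circ\sigma^{n+1},\ v\circ\sigma^{n+2})
\end{equation}
for every rotation $\sigma$ and every $n\in\Z$.

\begin{lemma}\label{reduce}
If $v$ satisfies (\ref{three}), then for every $y\in\widetilde X$ there is $y'\in\cS$ with $z(y')=z(y)$, $\ell(y')\le\ell(y)$ and $v(y')\ge v(y)$.
\end{lemma}

\begin{proof}
We use induction on $\ell(y)$ within a fibre. If a shortest path to $y$ meets no vertex, then $y\in\cS$. Otherwise let $\theta$ be its angle at the first vertex, and $\sigma$ the rotation about that vertex. Applying $\sigma^n$ to the rest of the path gives a path of the same length to $\sigma^ny$, with angle $\theta+2\pi n/3$. Three consecutive values of $n$ put this angle in $(-\pi,\pi]$, and for one of them $v(\sigma^ny)\ge v(y)$.

If that angle is not $\pi$, the corner can be cut. Then $\ell(\sigma^ny)<\ell(y)$ and the induction hypothesis applies. If the angle is $\pi$, the second segment cannot end at a vertex, by the choice of $o$. Then $\sigma^ny\in\cS$.
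\end{proof}

We allow subharmonic functions to be identically $-\infty$.

\begin{lemma}\label{maximum}
Let $a,t>0$ and let $v$ satisfy (\ref{three}). Suppose that $v-2a|x|^2$ is subharmonic near the set $\{\ell\le t\}$. Suppose also that, on this set, $v\le C$ and $v\to-\infty$ uniformly as $z\to0,1,\infty$. Then
\[
v\le C-a(t^2-\ell^2)\quad\text{on }\{\ell\le t\}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the supremum of $v-a\ell^2$ on $\{\ell\le t\}$. We may assume $\eta>-\infty$. By Lemma \ref{reduce} it is also the supremum on $\cS\cap\{\ell\le t\}$. By properness and upper semicontinuity, it is attained at a point $y\in\cS$. It is enough to exclude $\ell(y)<t$.

If $\ell(y)<t$, we claim that
\begin{equation}\label{local}
v(y')\le\eta+a|x(y')|^2\quad\text{for all $y'$ near $y$.}
\end{equation}
This is clear for $y'\in\cS$. Other points $y'$ occur only when $y$ lies on a bank. By symmetry, suppose that its angle is $+\pi$, at a vertex with rotation $\sigma$. Then $\sigma^{-3}y$ lies on the opposite bank. For $y'\notin\cS$ near $y$, we have $\sigma^{-3}y'\in\cS$ and $x(\sigma^{-3}y')=x(y')$. The points $\sigma^{-1}y$ and $\sigma^{-2}y$ are reached by paths of length $|x(y)|$ with a corner of angle $\pm\pi/3$, so their distances from $o$ are strictly smaller than $|x(y)|$. By continuity,
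\[
\ell(\sigma^{-i}y')\le|x(y')|<t,\qquad i=1,2,3 .
\]
Now (\ref{three}) with $n=-3$ gives (\ref{local}).

Thus $v-a|x|^2$ has a finite local maximum at $y$. This is impossible, because it is the sum of a subharmonic function and the strictly subharmonic function $a|x|^2$.
\end{proof}

\subsection{A Schwarz lemma}

Put $\Lambda(t)=\{y\in\widetilde X: z(y)=\zeta,\ \ell(y)\le t\}$. The description of the star gives
\begin{equation}\label{count}
\#(\Lambda(t)\cap\cS)=O(t^2),\qquad t\ge1 .
\end{equation}
For $y$ above $\zeta$, let $\Delta_y$ be the lift through $y$ of the disc $|z-\zeta|\le\frac12$.

Let $\lambda_1,\dots,\lambda_\mu$ be holomorphic functions on $\widetilde X$ annihilated by $(\sigma^*-1)^3$ for every rotation $\sigma$. We consider functions
\[
f=h_1(z)\lambda_1+\dots+h_\mu(z)\lambda_\mu
\]
with polynomial coefficients, and we write $\|h\|$ for the sum of the absolute values of all coefficients of the $h_b$. The function $f\circ\sigma^n$ is a polynomial in $n$ of degree at most two. So, by interpolation,
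\begin{equation}\label{interp}
f=\beta_0\,f\circ\sigma^n+\beta_1\,f\circ\sigma^{n+1}+\beta_2\,f\circ\sigma^{n+2},
\end{equation}
where the constants $\beta_i$ depend only on $n$.

\begin{proposition}\label{schwarz}
There are absolute constants $a,\rho_0>0$ with the following property. Let $\rho\ge\rho_0$ and $j\in\{1,2,3\}$, and let the integer $T$ be sufficiently large in terms of $\rho$ and $\lambda_1,\dots,\lambda_\mu$. If all $h_b$ have degree at most $T/10$ and $f$ vanishes to order at least $T$ on $\Lambda((j+1)\rho)$, then
\[
|f|\le\|h\|\,e^{-a\rho^2T}\quad\text{on $\Delta_y$, for every }y\in\Lambda(j\rho)\cap\cS .
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the area measure of $X$, normalized to have mass one, and put $\phi(z)=\int\log|z-w|\,d\nu(w)$. The density of $\nu$ is locally in $L^{5/4}$, and $\nu$ is invariant under $w\mapsto1/w$. So $\phi$ is continuous on $\C$ and $\phi(z)=\log|z|+\phi(1/z)$. In particular $\phi-\log^+|z|$ is bounded. The Laplacian of $\phi$ in the flat metric is a positive constant. We define $a>0$ by requiring $\frac12\phi(z)-2a|x|^2$ to be harmonic on $\widetilde X$. Let $d_0$ be the diameter of $\Delta_y$ in its induced path metric. In this proof, $C$ denotes absolute constants.

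Suppose that the assertion fails for some $\rho\ge6d_0$. Then there is a sequence of functions $f_T$, with $T\to\infty$ and $\|h\|=1$, for which it fails with the same $j$ and at the same point $y_0$. Define
\[
g_T=\frac1T\log\left|\frac{f_T}{(z-\zeta)^T}\right|,\qquad g(y)=\limsup_{T\to\infty,\ y'\to y}g_T(y').
\]
The function $g$ is upper semicontinuous. It satisfies (\ref{three}), because the constants in (\ref{interp}) disappear in the limit. The $\lambda_b$ are locally bounded, so $g\le\frac1{10}\log^+|z|-\log|z-\zeta|$ away from the fibre of $\zeta$.

Put $t=(j+1)\rho-d_0$. If a disc $\Delta_y$ meets $\{\ell\le t\}$, then $f_T/(z-\zeta)^T$ is holomorphic on it, and the maximum modulus principle applies. Hence, near $\{\ell\le t\}$, the $g_T$ are subharmonic and locally uniformly bounded above. By Fatou's lemma $g$ is subharmonic there, and
\[
g\le C-\tfrac9{10}\log^+|z|\quad\text{on }\{\ell\le t\}.
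\]
Since $\frac14+\frac12<\frac9{10}$, the function
\[
v=g+\tfrac18\log|z(z-1)|+\tfrac12\phi(z)
\]
satisfies all the hypotheses of Lemma \ref{maximum}, with an absolute upper bound.

On $\Delta_{y_0}$ we have $\ell\le j\rho+d_0$, and so
\[
t^2-\ell^2\ge(2j+1)\rho(\rho-2d_0)\ge2\rho^2.
\]
The lemma gives $g\le C-2a\rho^2$ on $\Delta_{y_0}$. This disc is compact, so $\limsup_T\max_{\Delta_{y_0}}g_T\le C-2a\rho^2$. If $a\rho^2>C$, it follows that $|f_T|\le e^{-a\rho^2T}$ on $\Delta_{y_0}$ for large $T$, a contradiction.
\end{proof}

\subsection{A unipotent connection of large rank}

\begin{lemma}\label{algebra}
For every integer $R\ge1$ there is a graded $\Q$-algebra $\fB=\fB_0\oplus\dots\oplus\fB_R$ of dimension $\mu=\lceil R^2/24\rceil$, generated by elements $e_0,e_1$ of degree one, in which
\[
e_0^3=e_1^3=(e_0+e_1)^3=0 .
\]
\end{lemma}

\begin{proof}
Given $u\in\C$ and $v\in\C^\times$, choose $b,c$ with $bc=v$ and $b+c=u^2/v$. The matrices
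\[
e_0=\begin{pmatrix}0&1&-u/v\\0&0&1\\0&0&0\end{pmatrix},\qquad
e_1=\begin{pmatrix}0&0&0\\b&0&0\\u&c&0\end{pmatrix}
\]
satisfy the relations, since their sum has characteristic polynomial $t^3$. The products $e_0^2e_1$ and $e_0^2e_1^2$ are upper triangular, with upper left entries $u$ and $v$. So the word $(e_0^2e_1)^i(e_0^2e_1^2)^j$ has upper left entry $u^iv^j$. These words are therefore linearly independent in the algebra defined by the three relations.

At least $R^2/24$ of them have degree $3i+4j\le R$. Divide by the elements of degree greater than $R$, and then repeatedly by a line in the top degree, until the dimension is $\mu$.
\end{proof}

Fix $y_*$ above $\zeta$, and let $L\colon\widetilde X\to(\fB\otimes\C)^\times$ be the solution of
\[
dL=\Bigl(e_0\frac{dz}z+e_1\frac{dz}{z-1}\Bigr)L,\qquad L(y_*)=1 .
\]
It is the generating series of the iterated integrals of $dz/z$ and $dz/(z-1)$ of length at most $R$. From now on $\lambda_1,\dots,\lambda_\mu$ are the coordinates of $L$ in a basis of $\fB$.

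A deck transformation multiplies $L$ on the right by a constant unipotent element. For a rotation, this element is conjugate to $\exp(\pm2\pi i e)$, where $e$ is the residue $e_0$, $e_1$ or $-e_0-e_1$. As $e^3=0$, we have $(\sigma^*-1)^3\lambda_b=0$, and Proposition \ref{schwarz} applies.

\begin{lemma}\label{zero}
If the $h_b$ have degree less than $D$ and are not all zero, then $f=\sum h_b\lambda_b$ vanishes to order at most $\mu D+O(\mu^2)$ at every point.
\end{lemma}

\begin{proof}
The monodromy elements span a subalgebra that contains elements $2\pi ie_j+(\text{higher terms})$ for $j=0,1$. So they span $\fB\otimes\C$, and so do the values of $L$ on any fibre. Hence $f\neq0$.

The translates of $f$ span a space of dimension at most $\mu$, on which the deck group acts unipotently. The Wronskian, with respect to $z$, of a basis containing $f$ is thus a nonzero function on $X$. The $\lambda_b$ have logarithmic growth at the punctures. So the Wronskian is rational, with poles of order at most $\mu^2$ at $0$ and $1$, and at most $\mu D$ at infinity. Its order at $z(y)$ is at least $\operatorname{ord}_yf-\mu$.
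\end{proof}

\begin{lemma}\label{denominators}
Put $\mathfrak d_n=\prod_{l=1}^R\operatorname{lcm}(1,2,\dots,\lfloor n/l\rfloor)$. Then $\log\mathfrak d_n\le2n(1+\log R)$. Consider an iterated integral from $\zeta$ to $z$ of $dz/z$ and $dz/(z-1)$, of length at most $R$. Its Taylor coefficients at $\zeta$ of order at most $n$ lie in $\mathfrak d_n^{-1}\Z[\zeta]$ and have absolute value at most $2^n$.
\end{lemma}

\begin{proof}
The first assertion follows from $\operatorname{lcm}(1,\dots,n)\le4^n$. The Taylor coefficients of $1/z$ and $1/(z-1)$ at $\zeta$ are sixth roots of unity. Hence a coefficient of an integral of length $j$ is a sum of at most $2^n$ terms $\zeta^b/(n_1\cdots n_j)$, with $0<n_1<\dots<n_j\le n$. The exponent of a prime $\mathfrak p$ in $n_1\cdots n_j$ is at most $\sum_{i\ge1}\min(R,\lfloor n/\mathfrak p^i\rfloor)$, which is its exponent in $\mathfrak d_n$.
\end{proof}

\subsection{The auxiliary function}

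The length of a polynomial is the sum of the absolute values of its coefficients. We use Feldman's transcendence measure for $\pi$, in the form of \cite[Theorem 2]{NW}: if $0\ne\Phi\in\Z[t]$ has degree at most $d$ and length at most $\mathcal L$, where $\mathcal L\ge3$, then
\begin{equation}\label{measure}
\log|\Phi(\pi)|\ge-2\cdot10^6\,d\,(\log\mathcal L+d\log d)(1+\log d).
\end{equation}

\begin{theorem}\label{infinite}
The $\Q$-vector space $V$ is infinite-dimensional.
\end{theorem}

\begin{proof}
Otherwise the algebra $V$ is a number field. Let $K=V(\zeta,i)$ and $\delta=[K:\Q]$. In this proof $C$ denotes constants that depend only on $K$. We take $R$ large in terms of $K$, and then $D$ large in terms of all the data attached to $R$. Put $\rho=\varepsilon R$, where $\varepsilon>0$ depends only on $K$ and is chosen below.

\emph{Construction.} We look for $f=\sum h_b\lambda_b$ with
\[
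h_b(z)=\sum_{0\le s<D}\ \sum_{0\le l\le R}c_{bsl}\,\pi^lz^s,\qquad c_{bsl}\in\Z .
\]
For $y$ above $\zeta$, the definition of $V$ gives $L(y)\in\bigoplus_{l\le R}\pi^l\,\fB_l\otimes K$. The germ of $L$ at $y$ is its germ at $y_*$ multiplied by $L(y)$. So the coefficient of $(z-\zeta)^n$ in the expansion of $f$ at $y$ is $\Phi_{y,n}(\pi)$, where $\Phi_{y,n}\in K[t]$ has degree at most $2R$. The coefficients of $\Phi_{y,n}$ are linear forms in the $c_{bsl}$.

Let $y$ range over the finite set $\Lambda(4\rho)\cap\cS$. By Lemma \ref{denominators}, there is an integer $\mathfrak e\geq1$, independent of $D$ and $n$, such that these linear forms have algebraic integer coefficients after multiplication by $\mathfrak e\,\mathfrak d_n$. All conjugates of these integers are $O(2^{D+n}\mathfrak d_n)$, with an implied constant independent of $D$ and $n$.

We impose $\Phi_{y,n}=0$ for these $y$ and all $n<10D$. In an integral basis of $K$, and by (\ref{count}), this is a system of at most $C\varepsilon^2R^3D$ linear equations over $\Z$. There are at least $R^3D/24$ unknowns. Choose $\varepsilon$ so that there are at least twice as many unknowns as equations. Siegel's lemma gives a nonzero solution with
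\begin{equation}\label{height}
\log\sum|c_{bsl}|\le CD\log R,\qquad\log\|h\|\le CD\log R .
\end{equation}
As $\pi$ is transcendental, the $h_b$ are not all zero.

\emph{A nonzero coefficient.} For $j=1,\dots,4$, let $T_j$ be the least order of vanishing of $f$ on $\Lambda(j\rho)$. By (\ref{interp}), the function $y\mapsto-\operatorname{ord}_yf$ satisfies (\ref{three}). So Lemma \ref{reduce} shows that $T_j$ is attained on $\Lambda(j\rho)\cap\cS$. The construction and Lemma \ref{zero} give
\[
10D\le T_4\le T_3\le T_2\le T_1\le R^2D .
\]
Hence $T_j\le R^{2/3}T_{j+1}$ for some $j\le3$. Put $n=T_j$, and choose $y\in\Lambda(j\rho)\cap\cS$ with $\operatorname{ord}_yf=n$. Then $\Phi_{y,n}\ne0$. Proposition \ref{schwarz} with $T=T_{j+1}$, Cauchy's inequality on $\Delta_y$ and (\ref{height}) give
\[
\log|\Phi_{y,n}(\pi)|\le n\log2+\log\|h\|-a\rho^2T_{j+1}\le Cn\log R-a\varepsilon^2R^{4/3}n .
\]

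\emph{The contradiction.} Let $\Phi\in\Z[t]$ be the product of the $\delta$ conjugates of $\mathfrak e\,\mathfrak d_n\Phi_{y,n}$. It is nonzero, of degree at most $2R\delta$. Since $n\geq10D$, the length of each factor and its absolute value at $\pi$ are at most $\exp(Cn\log R)$. Therefore $\Phi$ has length at most $\exp(Cn\log R)$, and
\[
\log|\Phi(\pi)|\le Cn\log R-a\varepsilon^2R^{4/3}n .
\]
On the other hand $n\ge R$, so (\ref{measure}) gives
\[
\log|\Phi(\pi)|\ge-CnR(\log R)^2 .
\]
These inequalities are incompatible for large $R$.
\end{proof}

\section{The rank of the homology map}

\begin{theorem}\label{main}
For every $m\ge1$ there is $r_0$ such that the following holds for every $r\ge r_0$. There are a closed connected oriented $(r+1)$-manifold $M$, an integer $n$, and smooth maps $s_1,\dots,s_m$ from $S^{r-2}$ to the space $\cF$ of flat connections on $P=M\times SU(n)$, such that for the Chern class $c_r$ the elements
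\[
\chi^{r-2}([M],[s_1]),\ \dots,\ \chi^{r-2}([M],[s_m])\in\R/\Z
\]
are linearly independent over $\Z$. Consequently, for every subgroup $\cG\subset\mathrm{Gau}P$, the image of
\[
\chi^{r-2}([M],\,\cdot\,)\colon H_{r-2}^{\cG}(\cF)\to\R/\Z
\]
has rank at least $m$. The same is true of the map of \cite{CF} on $H_{r-2}(\cF/\cG)$ whenever it is defined.
\end{theorem}

\begin{proof}
The space $\re V$ is infinite-dimensional. If $V\subset\R$, this is Theorem \ref{infinite}. Otherwise choose $w\in V\setminus\R$, and note that $v\mapsto(\re v,\re(wv))$ embeds $V$ in $(\re V)^2$.

Since the $V_r$ increase, for all large $r$ there are monomials $I_1,\dots,I_m$ of length $r$ such that $1,\re I_1,\dots,\re I_m$ are linearly independent over $\Q$. Theorem \ref{realize} gives manifolds $M_i$ and spheres of flat connections on $M_i\times SU(n)$ whose invariants are nonzero integer multiples of $\re I_i$. After adding trivial summands, we can use the same $n$ for all $i$.

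Let $M=M_1\#\cdots\#M_m$, and let $s_i$ be the pull-back of the $i$-th sphere of connections by a smooth map $M\to M_i$ of degree one. By naturality the invariants do not change. Finally, a smooth map to $\cF$ is a $\cG$-family for every $\cG$, so the last two assertions follow from Theorem \ref{general}(a).
\end{proof}

\section{Particular cases}

\paragraph{The trivial subgroup.}
Extend $s_i$ to a smooth map from the ball $D^{r-1}$ to the affine space of all connections, and let $\mathbb F$ be the curvature of the resulting connection over $M\times D^{r-1}$. The real number $\int_{M\times D^{r-1}}c_r(\mathbb F)$ is the invariant of Biswas and Castrill\'on L\'opez \cite{BC}. By (\ref{cs}) it reduces modulo $\Z$ to $\pm\chi^{r-2}([M],[s_i])$. So their invariant also takes irrational values for $SU(n)$.

\paragraph{An explicit value.}
Let $\mathrm v=\operatorname{Im}\mathrm{Li}_2(\zeta)$ be the volume of the regular ideal hyperbolic tetrahedron. If $\gamma$ goes once around $0$ inside the unit disc, direct integration gives
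\[
\int_\gamma\omega_1\omega_0\omega_0=\frac{\mathrm{Li}_2(\zeta)}{(2\pi i)^2}+\frac1{12}=\frac{11}{144}-\frac{i\,\mathrm v}{4\pi^2}.
\]
Apply Theorem \ref{realize} to the square of this number. We obtain a $4$-sphere of flat $SU(n)$-connections on a $7$-manifold whose invariant for $c_6$ is, modulo $\Q$, a nonzero rational multiple of $\mathrm v^2/\pi^4$. Our method does not decide whether this particular number is irrational.

\paragraph{The case $k=0$.}
The irrational values obtained here all have $k=r-2$ with $r$ large. Indeed, Theorem \ref{infinite} needs integrals of large length, and Theorem \ref{realize} lowers the dimension of the parameter space only by two. We leave open the rationality of $\chi^k$ for the other pairs $(k,r)$, including the original question of Cheeger and Simons.

\end{document}
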